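\documentclass[pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,mathrsfs}
\newcommand{\Z}{\mathscr{Z}}
\newcommand{\Sv}{\mathscr{S}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\title{Bubble merging in breathing DNA beyond two zipper forks:\\ Coalescence time and position in the complete Poland-Scheraga dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two DNA bubbles separated by a stable barrier region coalesce when the last base pair between them opens. This problem has been solved for two zipper forks moving through a homogeneous barrier without loop entropy. We treat the master equation on all $2^N$ configurations of the barrier, with loop exponent $c>1$, so that further bubbles nucleate, merge and split inside it. For every base sequence we prove a Kramers law whose relative error is a power of $N$ divided by the partition function. For homopolymers and random sequences, at any temperature below melting, the prefactor is set by the probability that a single base pair zips up an infinite molecule. For homopolymers we determine this probability to within an error of the order of the cooperativity factor. On large scales the distribution of the coalescence position is a product of two loop factors, independent of sequence and temperature. Above its melting temperature, a homopolymer barrier disappears in a time logarithmic in $N$.
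\end{abstract}

\maketitle

\section{Introduction}

Thermal motion continually opens single-stranded bubbles in the DNA double helix. Their equilibrium statistics is described by the Poland-Scheraga model \cite{poland}. It assigns a Boltzmann factor $u$ to each broken base pair (bp), a small cooperativity factor $\sigma_0$ to each bubble, and a power-law entropy loss with exponent $c$ to each loop. Usual values are $\sigma_0\sim10^{-5}\ldots10^{-3}$ and $c\approx1.76$ or $2.12$ \cite{kafri,pedersen}. The breathing of a single bubble can be observed by fluorescence \cite{altan} and has been modeled as a random walk in this free energy landscape \cite{hanke,ambj}.

Novotn\'y {\it et al.} \cite{novotny} and Pedersen {\it et al.} \cite{pedersen} proposed a construct in which two molten soft zones enclose a barrier of $N$ more stable bps. They represented the two zipper forks as vicious walkers in opposite linear potentials and solved the resulting Fokker-Planck equation. With $f=N(u-1)/(u+1)$ and fork diffusion constant $D$, they found for a high barrier the mean coalescence time
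\begin{equation}\label{old}
D\tau\simeq\frac{e^{2|f|}}{16f^2(|f|-1)},\qquad f\ll-1,
\end{equation}
and a flat distribution of the coalescence position. Above melting, their forks drift together in a time proportional to $N$.

This solution requires a homopolymer, a continuum limit and negligible loop entropy. It also requires, as does the numerical master equation of Ref.~\cite{pedersen}, that the closed bps always form one block. At fixed $\sigma_0$ this fails for long barriers, which contain a finite density of bubbles of their own. Here we remove these four restrictions.

Two other lines of work bear on the problem. In the kinetics of nucleic acids, it is a classical idea to obtain the rate of strand separation from the equilibrium constant and the rate of nucleation followed by zipping \cite{craig,anshelevich}. Our formulas are rigorous versions of this idea. In probability theory, a homopolymer with constant opening rate is Spitzer's reversible nearest particle system \cite{spitzer}. For the infinite line, Griffeath and Liggett \cite{gl} bounded its survival probability, and exponential convergence is known on both sides of the transition \cite{liggett,mountford}. Closest to our question is the work of Chen, Liu and Zhang \cite{clz} on the time needed to empty a finite interval. They showed that it grows exponentially in the ordered phase, polynomially at the transition, and logarithmically sufficiently far into the other phase. These are bounds on the order of growth. We obtain the exact asymptotics, including prefactor, limit law and exit position, throughout the ordered phase and also for disordered sequences.

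We define the dynamics in Sec.~\ref{rates} and derive a Kramers law for arbitrary sequences in Sec.~\ref{general}. Its prefactor is identified for long barriers in Sec.~\ref{long}, and homopolymers are worked out in Sec.~\ref{homo}. Section~\ref{compare} compares the results with the vicious walker solution, and Sec.~\ref{concl} concludes. Two appendices contain a coupling estimate and the bounds on the prefactor.

\section{Defining the configurations and rates}\label{rates}

The barrier is $\Lambda=\{1,\dots,N\}$, and breaking bp $x$ carries a Boltzmann factor $u_x\in[u_-,u_+]$, with $0<u_-\le u_+<\infty$. As in the analytic part of Ref.~\cite{pedersen}, the soft zones stay open. Their lengths are $1\le N_L,N_R\le\infty$, and they end at permanently closed sites $-N_L$ and $N+N_R+1$, which we call anchors.

A configuration is the set $A\subset\Lambda$ of closed bps. Two consecutive closed bps at distance $\ell$ contribute the factor
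\begin{equation}
K(1)=1,\qquad K(\ell)=\sigma_0\ell^{-c}\quad(\ell\ge2),
\end{equation}
where $0<\sigma_0\le1$ and $c>1$. Put $\bar K=\sum_\ell K(\ell)=1+\sigma_0[\zeta(c)-1]$. Up to a constant, the Poland-Scheraga weight of $A=\{x_1<\dots<x_n\}\neq\emptyset$ is
\begin{equation}
w(A)=L(x_1)R(x_n)\prod_{i=1}^n u_{x_i}^{-1}\prod_{i=2}^nK(x_i-x_{i-1}).
\end{equation}
The loop factors of the two outer bubbles are
\begin{equation}
L(x)=\Big(\frac{N_L+1}{N_L+x}\Big)^{c},\qquad R(x)=\Big(\frac{N_R+1}{N_R+N+1-x}\Big)^{c}.
\end{equation}
They lie in $[K(N),1]$ and equal one for infinite soft zones. The partition function is $\Z=\sum_{A\ne\emptyset}w(A)$.

Let $l$ and $r$ be the distances from $x$ to the nearest other closed sites on its left and right, anchors included. A closed bp opens at rate $u_x\delta(l,r)$. By detailed balance, an open bp closes at rate
\begin{equation}
b(l,r)=\delta(l,r)\frac{K(l)K(r)}{K(l+r)}.
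\end{equation}
Values at infinite arguments are limits. Thus $b(l,\infty)=\delta(l,\infty)K(l)$, and we write $\delta_\infty=\delta(\infty,\infty)$. We assume the following.
\begin{itemize}
\item[({\it i})] $\delta$ is symmetric and $0<\delta_-\le\delta\le\delta_+<\infty$.
\item[({\it ii})] $\delta$ is nondecreasing and $b$ is nonincreasing in each argument.
\item[({\it iii})] $\delta(\infty,r)-\delta(l,r)\le{\rm const}/l$, uniformly in $r$.
\end{itemize}
Our main example is
\begin{equation}\label{zip}
\delta(l,r)=s(l)+s(r),\qquad s(l)=K(l+1)/K(l),
\end{equation}
for which $\delta_\infty=2$. The function $s$ increases to one, and $1-s(l)=O(1/l)$. Since
\[
b(l,r)=\frac{K(r)}{s(l+1)\cdots s(l+r-1)}+\frac{K(l)}{s(r+1)\cdots s(l+r-1)}
=\frac{K(l+1)}{s(r)\cdots s(r+l-1)}+\frac{K(r+1)}{s(l)\cdots s(l+r-1)},
\]
where the two sums agree term by term, each term is nonincreasing in $l$ and in $r$. Hence ({\it i})--({\it iii}) hold. For $\sigma_0\to0$ at fixed $N$, Eq.~\eqref{zip} gives the fork rates of Ref.~\cite{pedersen} with loop factors, without hook factors, and with time unit $2/k$. Spitzer's rule $\delta\equiv1$ is a second example.

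Let $\xi_t$ be the configuration at time $t$, stopped on reaching $\emptyset$. The coalescence time $\T$ is the time at which this happens, and the coalescence position $X$ is the last bp to open. For the initial state $\Lambda$ we denote by $\tau$ the mean of $\T$ and by $\rho(x)$ the distribution of $X$. The survival probability from $A$ is $\Sv_A(t)=P_A(\T>t)$, and we abbreviate $\Sv_{\{x\}}$ as $\Sv_x$.

Condition ({\it ii}) makes the dynamics monotone. To see this, give each site a Poisson clock of rate $\bar\omega=b(1,1)+u_+\delta_+$, with marks uniform in $[0,\bar\omega]$. An open bp closes if the mark is below $b$, and a closed bp opens if the mark is above $\bar\omega-u_x\delta$. With common clocks, inclusion of configurations is preserved. In particular, $\Sv_A(t)$ increases with $A$.

We will also use the \emph{window process} on an interval $W$. This is the same model with barrier $W$ and infinite soft zones, with partition function $\Z_W$ and survival probability $\Sv^W$. With common clocks, a window process that starts inside $\xi$ remains inside $\xi$.

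Constants $C$ and those implied by $O(\cdot)$ may depend on $c$, $\sigma_0$, $u_\pm$ and the function $\delta$. From Sec.~\ref{long} on they may also depend on the distribution of $u_x$ and on the exponents $\epsilon,\alpha$ fixed there. They do not depend on $N$, $N_L$, $N_R$ or the individual sequence.

\section{Solution for an arbitrary sequence}\label{general}

\subsection{A bound on the relaxation time}

Define $\langle h,h'\rangle=\sum_{A\neq\emptyset}w(A)h(A)h'(A)$, with norm $\|h\|$, and
\begin{equation}
\E(h)=\sum_{A}\sum_{x\in A}w(A)\,u_x\delta(l,r)\,[h(A)-h(A\setminus\{x\})]^2 .
\end{equation}
If $h(\emptyset)=0$, then $\E(h)=-\langle h,\mathbb L h\rangle$, where $\mathbb L$ is the self-adjoint generator with absorption at $\emptyset$. Let $\mathbf 1$ be the indicator of nonempty configurations. Then
\begin{equation}
G\equiv\E(\mathbf 1)=\sum_xg_x\le\delta_+N,\qquad g_x=L(x)R(x)\,\delta(N_L+x,N_R+N+1-x).
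\end{equation}
The weight of $\emptyset$ plays no role in the absorption problem, and we set $w(\emptyset)=1$. We claim that for every function $h$,
\begin{equation}\label{poincare}
\min_a\sum_Aw(A)[h(A)-a]^2\le\Theta\,\E(h),\qquad \Theta=\frac{N}{u_-\delta_-K(N)^2}=O(N^{2c+1}).
\end{equation}
The proof uses the canonical paths of Jerrum and Sinclair \cite{js} with a left-to-right ordering of sites, as in Ref.~\cite{bkmp}. Paths were applied to critical nearest particle systems in Ref.~\cite{ms}.

Given $A$ and $B$, let $H_j$ agree with $B$ on $[1,j]$ and with $A$ on $(j,N]$. Define $H_j'$ in the same way with $A$ and $B$ exchanged. For each $j$, the map $(A,B)\mapsto(H_j,H_j')$ is a bijection of pairs.

Any weight is a product of a factor depending on the part left of the cut, a factor depending on the part right of the cut, and a link. The link is a value of $K$ if both parts are nonempty, a value of $L$ or $R$ if one part is empty, and $1$ if both are empty. It always lies in $[K(N),1]$. Therefore
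\begin{equation}\label{swap}
w(A)w(B)\le K(N)^{-2}w(H_j)w(H_j').
\end{equation}
Since $H_0=A$ and $H_N=B$, the left side of Eq.~\eqref{poincare} is
\[
\frac{1}{2(1+\Z)}\sum_{A,B}w(A)w(B)[h(A)-h(B)]^2\le\frac{N}{2(1+\Z)}\sum_j\sum_{A,B}w(A)w(B)[h(H_j)-h(H_{j-1})]^2 .
\]
If $j\in B\setminus A$ we apply Eq.~\eqref{swap} at the cut $j$, and if $j\in A\setminus B$ at the cut $j-1$. All other terms vanish. Summing over the primed configuration, each of the two cases contributes at most
\[
K(N)^{-2}(1+\Z)\sum_{H\ni j}w(H)[h(H)-h(H\setminus\{j\})]^2
\]
to the inner sum. All opening rates are at least $u_-\delta_-$, so Eq.~\eqref{poincare} follows.

\subsection{Spectral resolution}

Let $\eta_0<\eta_1\le\dots$ be the eigenvalues of $-\mathbb L$, for $N\ge2$. They satisfy
\begin{equation}\label{eig}
\frac{1}{\Theta(1+\Z)}\le\eta_0\le\frac G\Z,\qquad\eta_1\ge\frac1\Theta .
\end{equation}
The upper bound uses the trial function $\mathbf 1$. For the lower bounds, note that when $h(\emptyset)=0$ the left side of Eq.~\eqref{poincare} equals $\|h\|^2-\langle h,\mathbf 1\rangle^2/(1+\Z)$. This is at least $\|h\|^2/(1+\Z)$, which bounds $\eta_0$. To bound $\eta_1$, take $h$ orthogonal to $\mathbf 1$ in the span of the first two eigenfunctions.

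Let $\phi>0$ be the orthogonal projection of $\mathbf 1$ on the lowest eigenfunction, and put $\phi_x=\phi(\{x\})$. Then $\langle\phi,\mathbf 1\rangle=\|\phi\|^2$, and
\begin{equation}\label{flux}
0\le\Z-\|\phi\|^2\le\frac{\E(\mathbf 1-\phi)}{\eta_1}\le\Theta G,\qquad
\eta_0\|\phi\|^2=-\langle\phi,\mathbb L\mathbf 1\rangle=\sum_xg_x\phi_x .
\end{equation}
Let $w_{\min}$ be the smallest weight of a nonempty configuration. The eigenfunction expansion of the transition probability $p_t$ and the Cauchy-Schwarz inequality give
\begin{equation}\label{kernel}
\Big|\frac{p_t(A,B)}{w(B)}-\frac{\phi(A)\phi(B)}{\|\phi\|^2}e^{-\eta_0t}\Big|\le\frac{e^{-t/\Theta}}{\sqrt{w(A)w(B)}}\le\frac{e^{-t/\Theta}}{w_{\min}} .
\end{equation}
Because $\sigma_0e^{-c\ell}\le K(\ell)\le1$, both $\Z$ and $1/w_{\min}$ are at most $e^{CN}$. We can therefore fix $C_0$ such that
\begin{equation}
t_0=C_0N^{2c+2}\quad\text{satisfies}\quad e^{-t_0/\Theta}\le\frac{w_{\min}}{(1+\Z)^2}.
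\end{equation}
Summing Eq.~\eqref{kernel} against $w(B)$ yields
\begin{equation}\label{surv}
|\Sv_A(t)-\phi(A)e^{-\eta_0t}|\le\frac{e^{-(t-t_0)/\Theta}}{1+\Z},\qquad t\ge t_0 .
\end{equation}
In particular $\phi(A)=\lim_{t\to\infty}e^{\eta_0t}\Sv_A(t)$ increases with $A$. Monotonicity also gives
\[
\Sv_\Lambda(t)\ge\frac{\langle\phi,\Sv(t)\rangle}{\langle\phi,\mathbf 1\rangle}=e^{-\eta_0t},
\]
so that $\phi(\Lambda)\ge1$. Equation~\eqref{surv} at $t=t_0$ shows that $\phi(A)e^{-\eta_0t_0}\le1+1/(1+\Z)$. Integrating over time, we find
\begin{equation}\label{mean}
\frac1{\eta_0}\le\tau\le t_0+\Theta+\frac1{\eta_0}\Big(1+\frac1{1+\Z}\Big).
\end{equation}

\subsection{Results}

\noindent{\bf Result 1.} {\it For every sequence and all $N\ge2$, $N_L$, $N_R$,
\begin{equation}\label{arrh}
\frac{\Z}{CN}\le\tau\le CN^{2c+2}(1+\Z).
\end{equation}
If $\varepsilon=N^{2c+3}/\Z$ is below a suitable positive constant, then
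\begin{equation}\label{kramers}
\tau=\frac{\Z}{\sum_xg_x\Sv_x(t_0)}\,[1+O(\varepsilon)].
\end{equation}
Moreover, the joint law of $(\T,X)$ is then within $O(\varepsilon)$, in total variation, of the law with density}
\begin{equation}\label{joint}
\frac{e^{-t/\tau}}{\tau}\;\frac{g_x\Sv_x(t_0)}{\sum_yg_y\Sv_y(t_0)} .
\end{equation}

Equation~\eqref{arrh} follows from Eqs.~\eqref{eig} and \eqref{mean}. For the rest, observe that $\eta_0t_0$, $\Theta G/\Z$ and $1/\Z$ are all $O(\varepsilon)$. Equations~\eqref{eig}, \eqref{flux} and \eqref{mean} then give
\begin{equation}\label{lowflux}
\eta_0\tau=1+O(\varepsilon),\qquad\|\phi\|^2=\Z[1+O(\varepsilon)],\qquad\sum_xg_x\phi_x\ge\frac1{4\Theta}.
\end{equation}
By Eq.~\eqref{surv},
\begin{equation}\label{replace}
\sum_xg_x|\Sv_x(t_0)-\phi_x|\le\eta_0t_0\sum_xg_x\phi_x+\frac G\Z=O(\varepsilon)\sum_xg_x\phi_x .
\end{equation}
Together with Eq.~\eqref{flux}, this proves Eq.~\eqref{kramers}.

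The exact joint density of $(\T,X)$ is $g_xp_t(\Lambda,\{x\})/w(\{x\})$. By Eqs.~\eqref{flux} and \eqref{kernel} and $\phi(\Lambda)\ge1$, it is at least
\[
\eta_0e^{-\eta_0t}\frac{g_x\phi_x}{\sum_yg_y\phi_y}-\frac{g_xe^{-t/\Theta}}{w_{\min}} .
\]
The first term is a probability density with mass at most $\eta_0t_0$ on $t<t_0$. The second has mass at most $\Theta G/(1+\Z)^2$ on $t\ge t_0$. Hence the exact law is within $O(\varepsilon)$ of the first term. Equations~\eqref{lowflux} and \eqref{replace} turn that term into Eq.~\eqref{joint}.

\section{Coalescence time and position for long barriers}\label{long}

The prefactor in Eq.~\eqref{kramers} still refers to the whole barrier. We now show that it is a local quantity. Let the $u_x$, $x\in\mathbb Z$, be independent and identically distributed. Homopolymers are included. We write $\mathbb E$ for the sequence average and fix $0<\alpha<\min(1,c-1)$.

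We also need the process on finite subsets of $\mathbb Z$, without anchors. The sum $\sum_lb(l,m-l)$ is bounded uniformly in $m$, so the total jump rate from $A$ is at most $C|A|$ and this process does not explode. Denote its survival probability from $\{x\}$ by $\Sv^\infty_x(t)$. The \emph{zipping probability}
\begin{equation}
q_x=\lim_{t\to\infty}\Sv_x^\infty(t)
\end{equation}
is the probability that a single closed bp in an infinite molten molecule never melts away. Put $\bar q=\mathbb Eq_0$.

\subsection{Stable windows}

Since links are at most one, $\ln(1+\Z_W)$ is subadditive under joining adjacent intervals. Thus the free energy
\begin{equation}
F=\lim_{n\to\infty}\frac{\mathbb E\ln(1+\Z_{[1,n]})}{n}=\inf_n\frac{\mathbb E\ln(1+\Z_{[1,n]})}{n}
\end{equation}
exists. The barrier is below its melting temperature when $F>0$, which we assume in this section.

We use McDiarmid's inequality \cite{mcd}. If changing the $i$th of finitely many independent variables changes $\Phi$ by at most $a_i$, then $|\Phi-\mathbb E\Phi|>z$ has probability at most $2\exp(-2z^2/\sum_i a_i^2)$.

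Call a window $W$ of length $\ell$ \emph{stable} if $\Z_W\ge e^{F\ell/2}$. One $u_x$ changes $\ln(1+\Z_W)$ by at most $\ln(u_+/u_-)$. For large $\ell$, a window is therefore unstable with probability at most $e^{-\ell/C}$.

Let $\ell_n=\lceil\ln^2n\rceil$. Let $\mathcal G_N$ be the event that, for every $n\ge N$, the window $[1,n]$ and all windows of length $\ell_n$ in $[-n,2n]$ are stable. The probability that $\mathcal G_N$ fails decays faster than any power of $N$. Almost every sequence lies in $\mathcal G_N$ for all large $N$.

For a window of length $\ell$, put $t_W=C_0\ell^{2c+2}$ and $t^*=e^{F\ell/4}$. There is a constant $\nu$ such that, for all sufficiently long stable windows and all $y\in W$,
\begin{equation}\label{window}
\Sv^W_y(t^*)\ge\ell^{-\nu},\qquad \Sv_y^W(t_W)-\Sv_y^W(t^*)\le e^{-F\ell/5}.
\end{equation}
To prove this, apply Sec.~\ref{general} to the window process. We have $\eta_0t^*\le\delta_+\ell e^{-F\ell/4}$ and $\phi_ye^{-\eta_0t_W}\le2$, so Eq.~\eqref{surv} gives the second inequality. By Eq.~\eqref{lowflux}, some $z\in W$ has $\phi_z\ge1/(4\Theta G)$. The total jump rate from $\{y\}$ is bounded. For $y\ne z$, the eigenvalue equation at $\{y\}$ and monotonicity therefore give
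\[
C\phi_y\ge b(|z-y|,\infty)\,\phi(\{y,z\})\ge\delta_-K(\ell)\,\phi_z .
\]
Thus every $\phi_y$ exceeds a negative power of $\ell$, and Eq.~\eqref{surv} gives the first inequality.

\subsection{The fate of a single base pair is decided early}

Take $\ell=\ell_n$ and $k=\lceil\ell^{\nu+1}\rceil$. Put $t_n=kt_W$, and write $t_n^*$ for the corresponding $t^*$. The time $t_n$ is bounded by a power of $\ln n$, whereas $t_n^*$ eventually exceeds every power of $n$.

Consider either the process on $\Lambda$ or the one on $\mathbb Z$. Let $J$ be an interval of its sites, of length at least $\ell$, in which all windows of length $\ell$ are stable. For large $n$ and any initial state,
\begin{equation}\label{restart}
P\big(t_n<\T\le t_n^*,\ \xi_t\subset J\text{ for all }t\le t_n\big)\le\frac1n .
\end{equation}

To see this, start a trial at each time $jt_W$, $j=0,\dots,k-1$, at which $\xi$ is nonempty and contained in $J$. The trial is the process in a window $W\subset J$ that contains the leftmost closed bp. It is started from that bp alone and driven by the same clocks as $\xi$. We say that it \emph{holds} if it is still alive at time $(j+1)t_W$.

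Given the past, a trial holds with probability at least $\ell^{-\nu}$. The probability that all $k$ trials are started and none holds is thus at most $e^{-\ell}$. The probability that some trial holds but has a lifetime of at most $t_n^*$ is at most $ke^{-F\ell/5}$. If all trials are started and neither event occurs, then one trial outlives $t_n^*$, and so does $\xi$, which contains it. Since $e^{-\ell}+ke^{-F\ell/5}\le1/n$ for large $n$, Eq.~\eqref{restart} follows.

Now let $N$ be large, assume $\mathcal G_N$, and take $x\in\Lambda$. For the finite barrier we use $J=\Lambda$ and $t_N\le t_0\le t_N^*$, where $t_0=C_0N^{2c+2}$ as before and $t_N$ is the time just defined. This gives
\begin{equation}\label{fin}
0\le\Sv_x(t_N)-\Sv_x(t_0)\le1/N .
\end{equation}
On $\mathbb Z$ we use $J=[-n,2n]$ with $n=N,2N,4N,\dots$. By Appendix~\ref{appA}, the process leaves $J$ before $t_n$ with probability at most $Ct_nn^{-\alpha}$. Since $t_{2n}\le t_n^*$, the intervals $(t_n,t_n^*]$ cover $(t_N,\infty)$. Summing over $n$ gives
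\begin{equation}\label{inf}
0\le\Sv_x^\infty(t_N)-q_x\le N^{-\alpha/2}.
\end{equation}
Comparison with one window shows that $\Sv_x^\infty(t_N)\ge\ell_N^{-\nu}$. Hence $q_x\ge\ell_N^{-\nu}-N^{-\alpha/2}>0$, and in particular $\bar q>0$.

Finally, Appendix~\ref{appA} shows that if $N_L,N_R\ge d$ and $2d<x\le N-2d$, then
\begin{equation}\label{couple}
|\Sv_x(t)-\Sv_x^\infty(t)|\le Ct\,d^{-\alpha}.
\end{equation}

\subsection{Results}

Define
\begin{equation}\label{m}
\Omega=\sum_{x=1}^NL(x)R(x),\qquad m_x=\frac{L(x)R(x)}{\Omega}.
\end{equation}

\noindent{\bf Result 2.} {\it Let $F>0$ and $N_L,N_R\ge N^\epsilon$ for some $0<\epsilon\le1$, infinite values being allowed. Put $\gamma=\epsilon\alpha/8$. Then $\bar q>0$, and for almost every sequence, as $N\to\infty$,
\begin{equation}\label{main}
\tau=\frac{\Z}{\delta_\infty\,\bar q\,\Omega}\,[1+O(N^{-\gamma})].
\end{equation}
The coalescence position obeys
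\begin{equation}\label{pos}
\sum_x\Big|\rho(x)-m_x\frac{q_x}{\bar q}\Big|=O(N^{-\gamma}),\qquad
\max_I\Big|\sum_{x\in I}[\rho(x)-m_x]\Big|=O(N^{-\gamma}),
\end{equation}
where $I$ runs over all subintervals of $\Lambda$. Up to an error exponentially small in $N$, the time $\T$ is exponentially distributed and independent of $X$.}

\medskip
We work on $\mathcal G_N$. There $\Z\ge K(N)^2e^{FN/2}$, so Result 1 applies with exponentially small $\varepsilon$.

By ({\it iii}), $g_x=\delta_\infty\Omega\,m_x[1+O(N^{-\epsilon})]$. The product $LR$ changes by a bounded factor over a distance $N^\epsilon$, so $\max_xm_x=O(N^{-\epsilon})$. Take $d=\lceil N^{\epsilon/4}\rceil$. Equations~\eqref{fin}--\eqref{couple} give $\Sv_x(t_0)=q_x+O(N^{-\gamma})$ for $2d<x\le N-2d$. The remaining sites have total $m$-weight $O(N^{-3\epsilon/4})$. Therefore
\begin{equation}\label{l1}
\sum_x\Big|\frac{g_x\Sv_x(t_0)}{\delta_\infty\Omega}-m_xq_x\Big|=O(N^{-\gamma}).
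\end{equation}

It remains to average $q_x$. Let $v_x=\Sv_x^W(t_N)$ with $W=[x-2d,x+2d]$. Applying Eq.~\eqref{couple} to this window, and then Eq.~\eqref{inf}, we get $v_x=q_x+O(N^{-\gamma})$ on $\mathcal G_N$ for all $x\in\Lambda$. Since $\mathcal G_N$ fails with negligible probability, $\mathbb Ev_x=\bar q+O(N^{-\gamma})$.

Changing one $u_z$ changes $\sum_{x\in I}m_xv_x$ by at most $a_z=\sum_{|x-z|\le2d}m_x$, and
\[
\sum_za_z^2\le(4d+1)^2\max_xm_x=O(N^{-\epsilon/2}).
\]
By McDiarmid's inequality, a deviation from the mean larger than $N^{-\epsilon/8}$ has probability at most $2\exp(-N^{\epsilon/4}/C)$. This is summable over all $I$ and $N$. Hence, almost surely and uniformly in $I$,
\begin{equation}\label{avg}
\sum_{x\in I}m_xq_x=\bar q\sum_{x\in I}m_x+O(N^{-\gamma}).
\end{equation}
Inserting Eqs.~\eqref{l1} and \eqref{avg} into Result 1 proves Result 2.

\section{Homopolymer barriers}\label{homo}

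Let $u_x=u$. Define $Y(0)=1$ and $Y(n)=\sum_{j\ge1}u^{-j}K^{*j}(n)$, where $K^{*j}$ is the $j$-fold convolution of $K$. Then
\begin{equation}
\Z=u^{-1}\sum_{1\le x\le x'\le N}L(x)R(x')Y(x'-x).
\end{equation}

\subsection{Below the melting temperature}

For $u<\bar K$, define $F>0$ and $M$ by
\begin{equation}
\sum_\ell K(\ell)e^{-F\ell}=u,\qquad M=\sum_\ell\ell K(\ell)e^{-F\ell}.
\end{equation}
Then $Y(n)e^{-Fn}$ is the renewal function of the aperiodic distribution $K(\ell)e^{-F\ell}/u$. It is at most one and, by the renewal theorem, tends to $u/M$. When $N_L,N_R\to\infty$, the factors $L(x)$ and $R(N+1-x)$ tend to one for fixed $x$. Dominated convergence gives
\[
\Z e^{-F(N-1)}\to\frac{1}{M(1-e^{-F})^2}.
\]
In particular, this $F$ is the free energy of Sec.~\ref{long}. All $q_x$ equal one number $q$, which is bounded in Appendix~\ref{appB}. Result 2 becomes the following.

\medskip
\noindent{\bf Result 3.} {\it For $u<\bar K$ and $N_L,N_R\ge N^\epsilon$,
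\begin{equation}\label{explicit}
\tau=\frac{e^{F(N-1)}}{\delta_\infty\,q\,M(1-e^{-F})^2\,\Omega}\,[1+o(1)],
\end{equation}
and $\sum_x|\rho(x)-m_x|\to0$. For the rates \eqref{zip},}
\begin{equation}\label{qb}
0\le q-\Big(1-\frac u{\bar K}\Big)\le\frac u{\bar K}\Big(1-\frac1{\bar K}\Big)\le\sigma_0[\zeta(c)-1].
\end{equation}

\subsection{Above the melting temperature}

\noindent{\bf Result 4.} {\it For every $u>\bar K$ there are constants $C$ and $d_0$ such that $C^{-1}\ln N\le\tau\le C\ln N$ whenever $N\ge2$ and $N_L,N_R\ge d_0$.}

\medskip
For Spitzer's rule, the underlying exponential decay on the infinite line is due to Mountford \cite{mountford}. We give a direct argument that covers our rates and the anchors.

Each bp must wait for a clock ring with mark above $\bar\omega-u\delta_+$ before it first opens. These $N$ waiting times are independent and exponential, so $\tau\ge(\ln N)/(u\delta_+)$.

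For the upper bound, note that one of $j$ gaps adding up to $n$ is at least $n/j$. Hence $K^{*j}(n)\le j\bar K^{j-1}(j/n)^c$, and $Y(n)\le Cn^{-c}$ for $u>\bar K$.

Consider the dynamics on $(z-d,z+d)$ with both endpoints permanently closed and without stopping. Its equilibrium probability that $z$ is closed is
\begin{equation}\label{pinned}
\frac{Y(d)^2}{Y(2d)}\le\frac{uY(d)^2}{K(2d)}\le C_1d^{-c}.
\end{equation}
If the open interval contains no anchor, this process dominates $\xi$ there at all times, provided it does so initially.

Start $\xi$ from $A$, and let $d(z)$ be the distance from $z\in\Lambda$ to $A$ or to an anchor, whichever is nearer. There are two cases.
\begin{itemize}
\item If $d(z)\ge d_0$, start the comparison process with $d=d(z)$ in equilibrium. This gives $P_A(z\in\xi_t)\le C_1d(z)^{-c}$ for all $t$.
\item If $d(z)<d_0$, then $z$ is within $d_0$ of $A$. Start the comparison process with $d=d_0$ from the closed state. It converges to equilibrium, so $P_A(z\in\xi_{t'})\le2C_1d_0^{-c}$ at some time $t'$ that depends on $d_0$ but not on $A$, $z$ or $N$.
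\end{itemize}
Summing over $z$ and choosing $d_0$ large, we obtain
\[
E_A|\xi_{t'}|\le|A|\Big(4C_1d_0^{1-c}+2C_1\sum_{d\ge d_0}d^{-c}\Big)+2C_1\sum_{d\ge d_0}d^{-c}\le\frac{|A|}2+\frac18 .
\]
Iteration gives $\Sv_\Lambda(jt')\le2^{-j}N+1/4$, which is at most $1/2$ for $j=\lceil\log_24N\rceil$. Monotonicity and the Markov property imply $\Sv_\Lambda(ijt')\le2^{-i}$, and so $\tau\le2jt'$.

\section{Comparison with the vicious walker solution}\label{compare}

\subsection{Coalescence time}

Take the rates \eqref{zip} and infinite soft zones, so that $\Omega=N$. For $\sigma_0\to0$ we have $e^{-F}\to u$, $M\to u$ and $q\to1-u$. The leading term of Eq.~\eqref{explicit} becomes $u^{-N}/[2N(1-u)^3]$. In our time unit $D=(1+u)/(2N^2)$, so this reads
\begin{equation}
D\tau\simeq\frac{u^{-N}}{4(1+u)^2|f|^3}.
\end{equation}
For $u\to1$ with $N(1-u)^3\ll1$, this is $e^{2|f|}/(16|f|^3)$, the leading term of Eq.~\eqref{old}. The subtracted unity in Eq.~\eqref{old} is an edge correction of relative order $1/N$ at fixed $u$, which our error term does not resolve.

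At finite $\sigma_0$, the activation free energy per bp is $F$ instead of $-\ln u$. For homopolymers the difference is small. For heteropolymers it is not, as the standard estimate based on favorable stretches shows \cite{giacomin}.

Divide the barrier into blocks of length $n$, and let $\Sigma$ be the sum of $-\ln u_x$ over a block. Close the block completely if $\Sigma>0$, and close only its last bp otherwise. The weight of this one configuration gives
\[
nF\ge\mathbb E\max(\Sigma,0)+\ln K(n)-\max(\ln u_+,0).
\]
Suppose that $\ln u_x$ has mean zero and positive variance. A single closed block then has no extensive stability. However, $\mathbb E\max(\Sigma,0)$ grows as $\sqrt n$. Taking $n$ to be a large multiple of $1+\ln^2\sigma_0$, we find $F\ge{\rm const}/(1+|\ln\sigma_0|)$, with a positive constant independent of $\sigma_0$. By Result 2 the coalescence time is exponential in $N$, at a temperature where the two-fork model has no extensive barrier.

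Above melting the interior bubbles have the opposite effect. They reduce the drift time, proportional to $N$, to the logarithmic time of Result 4.

\subsection{Coalescence position}

By Eq.~\eqref{pos}, the coarse-grained distribution of the coalescence position is
\begin{equation}\label{profile}
m_x\propto(N_L+x)^{-c}(N_R+N+1-x)^{-c}.
\end{equation}
It does not involve the temperature, the sequence statistics, $\sigma_0$ or the kinetic rule. The sequence enters only through the local modulation $q_x/\bar q$.

The flat distribution of Ref.~\cite{pedersen} is recovered for $N_L,N_R\gg N$. For $N_L=N_R=\lambda N$, the ratio of the density at the edges to that at the center tends to
\begin{equation}
\Big[\frac{(1+2\lambda)^2}{4\lambda(1+\lambda)}\Big]^c .
\end{equation}
For $c=2$ and $\lambda=1/4$ it equals $3.24$. For $N^\epsilon\le N_L=N_R\ll N$, coalescence takes place within a distance of order $N_L$ from one of the ends. In a sufficiently long construct, a histogram of coalescence positions would thus measure the loop exponent without any fit of rate constants or stability parameters.

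\section{Final conclusions}\label{concl}

We have extended the Kramers law for bubble coalescence from two zipper forks in a homogeneous barrier to the Poland-Scheraga dynamics with any number of bubbles. Two facts make this possible. Loop weights are power laws, so the relaxation time is polynomial for every sequence. Monotonicity then shows that, below melting, the fate of a single closed bp is decided in its own neighborhood. For $\delta\equiv1$ and infinite soft zones, Result 3 gives the sharp asymptotics of the extinction time studied in Ref.~\cite{clz}, for power-law spacings and all supercritical parameters.

Several limitations remain. We kept the soft zones open and omitted the hook factor. Our error constants depend on $\sigma_0$ and were not optimized, so they do not certify numerical accuracy for short constructs. Above melting we determined only the order of $\tau$, and at the melting point Eq.~\eqref{arrh} gives only polynomial bounds. For heteropolymers, $\bar q$ is characterized as a survival probability and shown to be positive, but it is not given in closed form.

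\appendix

\section{Comparison with the infinite molecule}\label{appA}

Start the process on $\mathbb Z$ from $\{x\}$. Its rightmost closed bp advances by $l$ at a rate of at most $\delta_+K(l)$, and no other move advances it. If the advances add up to more than $d$, then the corresponding values $\min(l/d,1)$ add up to at least one. The same holds on the left. By Markov's inequality, the probability of leaving $[x-d,x+d]$ before time $t$ is at most
\begin{equation}\label{exit}
2t\delta_+\sum_lK(l)(l/d)^\alpha\le Ct\,d^{-\alpha}.
\end{equation}

To prove Eq.~\eqref{couple}, run the finite and infinite processes with common clocks. Suppose both are in the same nonempty state $A\subset[x-d,x+d]$. Sites strictly between $\min A$ and $\max A$ have identical rates in the two processes. By ({\it iii}), the opening rates of the outermost closed bps differ by $O(1/d)$.

Now consider the open site $z=\max A+l$. If $z>N$, then $l>d$, and all such sites together contribute a rate of at most $\delta_+\sum_{l>d}K(l)=O(d^{-\alpha})$. If $z\le N$, its distance $r$ to the right anchor exceeds $d$. For $r=\infty$ the rates agree. Otherwise, by ({\it ii}),
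\[
0\le b(l,r)-b(l,\infty)\le\delta_+K(l)\big[(1+l/r)^c-1\big].
\]
For $l\le r$ this is at most $CK(l)(l/d)^\alpha$. For $l>r$ it is at most $Cr^{-c}$, and each $r>d$ occurs at most once. Both sums are $O(d^{-\alpha})$.

The left side is treated identically. The two processes therefore separate at a rate $O(d^{-\alpha})$ while they remain in $[x-d,x+d]$. Together with Eq.~\eqref{exit}, this proves Eq.~\eqref{couple}.

\section{Bounds on the zipping probability}\label{appB}

We adapt the electrical network argument of Griffeath and Liggett \cite{gl} to the rates \eqref{zip}. Put $y=u/\bar K<1$ and $\theta=1-1/\bar K$.

Identify finite sets that differ by a translation. For each $x\in A$, join $A$ to $A\setminus\{x\}$ by an edge of conductance $w(A)u\delta(l,r)$, with $L=R=1$. The edge from the singleton to $\emptyset$ has conductance $2$.

While $|A|$ is below a given bound, the probability of dying out in a fixed number of steps is bounded away from zero. Hence $q$ is the limit, as $n\to\infty$, of the probability of reaching $|A|=n$ before $\emptyset$. It follows that $1/(2q)$ is the limit of the effective resistances between $\emptyset$ and level $n$. Each of these networks has finite total conductance. We use two standard bounds \cite{lp}. The resistance is at least the sum of the inverse conductances of disjoint cuts, and it is at most the dissipation of any unit flow.

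The sum of $\delta(l,r)$ over $x\in A$ equals $2+2\sum s(\ell)$, where the last sum runs over the gaps of $A$. Since $\sum_\ell K(\ell)s(\ell)=\bar K-1$, the total conductance between levels $n$ and $n-1$ is $2y^{1-n}[1+(n-1)\theta]$. The cut bound, followed by Jensen's inequality for the distribution $(1-y)y^j$, gives
\begin{equation}
\frac1q\ge\sum_{j\ge0}\frac{y^j}{1+j\theta}\ge\frac1{1-y+\theta y}.
\end{equation}

For the opposite bound, send unit current from $\emptyset$ to the singleton. At every later step, add a closed bp on the left or on the right with equal probability, at a distance drawn from $K/\bar K$. A shape $A$ with $n\ge2$ bps then receives the current $P(A)=\bar K^{1-n}\prod K(\ell)$. Half of it arrives through each of the two edges that remove an outermost bp. These edges have conductance at least $uw(A)=y^{1-n}P(A)$. The dissipation at level $n$ is thus at most $y^{n-1}/2$, and this also holds for $n=1$. Summing over $n$ gives $q\ge1-y$, which completes the proof of Eq.~\eqref{qb}.

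\end{document}
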